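# Scattering for the two-dimensional cubic NLS with Aharonov–Bohm and inverse-square potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global well-posedness and scattering in $L^2(\mathbb R^2)$ for the cubic Schrödinger equation with an Aharonov–Bohm flux, an inverse-square potential, or both. The result covers every subcritical coupling. It holds for all data in the defocusing case, and below the Gagliardo–Nirenberg mass threshold in the focusing case. No symmetry, regularity or decay is assumed.

## 1. Introduction

Let $\alpha\in\mathbb R$ and $a>-\operatorname{dist}(\alpha,\mathbb Z)^2$. Let $H$ be the Friedrichs extension, from $C_c^\infty(\mathbb R^2\setminus\{0\})$, of
$$\Big(-i\nabla+\alpha\frac{x^\perp}{|x|^2}\Big)^2+\frac a{|x|^2}=-\partial_r^2-\frac1r\partial_r+\frac{(-i\partial_\theta+\alpha)^2+a}{r^2}.$$
On the mode $e^{im\theta}$ it is the Bessel operator of order $\nu_m=((m+\alpha)^2+a)^{1/2}\sim\langle m\rangle$. Its quadratic form therefore satisfies $q(f)\sim\|\nabla f\|_2^2+\|f/r\|_2^2$, with domain $\{f\in H^1: f/r\in L^2\}$.

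We study the mass-critical equation
$$i\partial_tu=Hu+F(u),\qquad F(u)=\mu|u|^2u,\quad \mu=\pm1.\tag{1}$$
Solutions belong to $C_tL^2_x\cap L^4_{t,x}$ on compact time intervals and satisfy Duhamel's formula. The mass is $\|u\|_2^2$. Put $\mathcal M_*=\infty$ if $\mu=1$, and
$$\mathcal M_*=\inf_{f\ne0}\frac{2q(f)\|f\|_2^2}{\|f\|_4^4}>0\qquad\text{if }\mu=-1.$$

**Theorem.** *Let $\mathcal M<\mathcal M_*$. For every $u_0\in L^2(\mathbb R^2)$ with $\|u_0\|_2^2\le\mathcal M$, the solution of (1) with $u(0)=u_0$ is global, and*
$$\|u\|_{L^4(\mathbb R\times\mathbb R^2)}\le C(\alpha,a,\mathcal M).$$
*There are $u_\pm\in L^2$ with $\|u(t)-e^{-itH}u_\pm\|_2\to0$ as $t\to\pm\infty$.*

Let $Q$ be the ground state of $\Delta Q+Q^3=Q$. For $-\Delta$ the infimum above equals $\|Q\|_2^2$ [17]. Testing with $e^{-i\alpha\theta}f(x-y)$, where $f\in C_c^\infty$ and $|y|\to\infty$, gives $\mathcal M_*\le\|Q\|_2^2$ in the focusing case. If $a\ge0$, the diamagnetic inequality gives $\mathcal M_*=\|Q\|_2^2$, and the uniform bound fails at this mass (see the end of §3).

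### Previous results

For $H=-\Delta$ the theorem is due to Dodson, and we use his result.

**Theorem D** ([4, 5]). *Every maximal $L^2$ solution of $i\partial_tv+\Delta v=F(v)$ on $\mathbb R^2$, with mass less than $\|Q\|_2^2$ if $\mu=-1$, is global and belongs to $L^4(\mathbb R\times\mathbb R^2)$.*

The best results we know with a scaling-critical potential are these.

* Liu [12] proved the corresponding theorem for inverse-square potentials in dimensions $d\ge3$. His proof uses the endpoint Strichartz estimate and the free Hardy inequality, both of which fail for $d=2$.
* Fanelli, Georgiev, Lucente and Visciglia [6] proved scattering for (1) with $a=0$, $\alpha\notin\mathbb Z$ and $\mu=1$. They assume finite magnetic energy and $|x|u_0\in L^2$.
* Gao and Xu [8] treated the planar inverse-square potential for radial finite-energy data and mass-supercritical powers.

To our knowledge the Theorem is new for every admissible $(\alpha,a)$ and both signs of $\mu$. It supplies the two-dimensional case of [12]. It also gives $L^2$ scattering without the regularity and decay hypotheses of [6].

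### Method

We follow the concentration-compactness scheme of [11, 16], with two further ingredients.

The first comes from the analysis of fast solitons on star graphs by Adami, Cacciapuoti, Finco and Noja [1], which builds on [10]. A fast wave crosses a point defect so quickly that the collision is linear. Its evolution has three phases: free nonlinear motion, an application of the linear scattering matrix, and free nonlinear motion again. In §3 we prove such a statement for the Aharonov–Bohm flux, for $L^2$ profiles and all times. Unlike the potential in [12], the flux remains visible at infinite speed.

The second is a long-time estimate, proved in §§5–6. The low-frequency mass of a solution travels along slow curves, and high-frequency waves spend little time near such curves. For linear free waves, a decomposition into Lipschitz tubes is due to Hernandez [9]. Our nonlinear version replaces the interaction Morawetz bilinear estimates of [4].

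Constants may depend on $\alpha$, $a$ and an upper bound for the mass. For functions of $(t,x)$, $\|\cdot\|_p$ is the spacetime norm. Convolutions are in $x$.

## 2. The linear operator

### 2.1. An intertwining operator

Let $\mathcal H_\lambda$ be the Hankel transform of order $\lambda$ on $L^2(r\,dr)$. Define $W$ to be $\mathcal H_{\nu_m}\mathcal H_{|m|}$ on the $m$-th mode. Then $W$ is unitary, commutes with dilations, and $H=W(-\Delta)W^*$.

Put $\mathbf p=-i\nabla$. The operators $A=x\wedge\mathbf p=-i\partial_\theta$ and $D=\frac12(x\cdot\mathbf p+\mathbf p\cdot x)$ commute. Results of the following type are known [3, 14, 15]. We prove the form we need.

**Lemma 1.** *$W$ and $W^*$ are bounded on $L^p$ for $1<p<\infty$. Moreover $W=\Omega(A,D)$, where $|\Omega|=1$ and, uniformly in $\tau$,*
$$\Omega(m,\tau)=e^{-i\alpha\arctan(\tau/m)}+O(1/|m|).\tag{2}$$

*Proof.* Recall that $\int_0^\infty J_\lambda(t)t^z\,dt=2^z\Gamma(\frac{\lambda+1+z}2)/\Gamma(\frac{\lambda+1-z}2)$. Hence $W$ is the Mellin multiplier that multiplies $r^{-1+z}e^{im\theta}$ by
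$$\Omega_m(z)=\exp\Big(\frac12\int_{|m|}^{\nu_m}\Phi(\lambda,z)\,d\lambda\Big),\qquad \Phi=\frac{\Gamma'}\Gamma\Big(\frac{\lambda+1-z}2\Big)-\frac{\Gamma'}\Gamma\Big(\frac{\lambda+1+z}2\Big).$$
Set $\Omega(m,\tau)=\Omega_m(i\tau)$. Stirling's formula gives $\Phi(\lambda,i\tau)=-2i\arctan\frac\tau{\lambda+1}+O(\frac1{\lambda+1})$. Also $\nu_m-|m|=\alpha\operatorname{sgn}m+O(1/|m|)$. This proves (2).

On closed substrips of $|\operatorname{Re}z|<1$, $\Phi$ is analytic and $|\partial_\lambda^j\partial_z^k\Phi|\lesssim(1+\lambda+|z|)^{-j-k}$. The map $f\mapsto r^{2/p}f$ identifies $L^p(\mathbb R^2)$ with $L^p(\mathbb R\times\mathbb T)$ in the variables $(\log r,\theta)$. Shifting the Mellin contour, we see that $W$ becomes the Fourier multiplier $\Omega_m(1-2/p+i\tau)$.

For large real $|m|$, $\nu_m-|m|$ is a symbol of order zero. So the derivatives $\partial_m^j\partial_\tau^k$ of this multiplier are $O(|m|^{-j}\langle\tau\rangle^{-k})$, and the Marcinkiewicz theorem applies. The finitely many remaining modes are Mikhlin multipliers in $\tau$. For $W^*$, use $1/\Omega_m$. ∎

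In particular, $e^{-itH}$ satisfies the usual Strichartz estimates.

### 2.2. Kernel bounds

Fix $\nu=\frac12\min(1,\min_m\nu_m)\in(0,\frac12]$.

**Lemma 2.** *(a) If $\zeta\in C_c^\infty(\mathbb R)$, then for every $k$,*
$$|\zeta(H)(x,y)|\lesssim_k\min(1,|x|)^\nu\langle x-y\rangle^{-k}.$$
*(b) Let $\kappa=\min(\nu,\frac1{12})$. If $\zeta\in C_c^\infty(0,\infty)$, there is $c_0\in(0,1)$ such that*
$$|(e^{-itH}\zeta(H))(x,y)|\lesssim|t|^{-1-\kappa}\quad\text{if }|t|\ge1\text{ and }|x-y|\notin[c_0|t|,|t|/c_0].$$

*Proof.* **Step 1: a representation.** We use the Cheeger–Taylor method, as in [7]. For $f\in C_c^\infty(\mathbb R)$, let $K_f(|x-y|)$ be the kernel of $f(-\Delta)$. Write $r=|x|$, $r'=|y|$, $\theta=\theta_x-\theta_y\in(-\pi,\pi)$, and
$$d_-(s)^2=r^2+r'^2-2rr'\cos s,\qquad d_+(s)^2=r^2+r'^2+2rr'\cosh s.$$
The formulas of Weber and Schläfli state, for $\operatorname{Re}t>0$ and $\operatorname{Re}z>0$, that
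$$\int_0^\infty e^{-tk^2}J_\lambda(kr)J_\lambda(kr')k\,dk=\frac{e^{-(r^2+r'^2)/4t}}{2t}I_\lambda\Big(\frac{rr'}{2t}\Big),$$
$$\pi I_\lambda(z)=\int_0^\pi e^{z\cos s}\cos\lambda s\,ds-\sin\pi\lambda\int_0^\infty e^{-z\cosh s-\lambda s}ds.$$
Comparing Fourier coefficients in $\theta$ gives
$$f(H)(x,y)=e^{-i\alpha\theta}K_f(|x-y|)+\int_0^\pi K_f(d_-)G_-\,ds+\int_0^\infty K_f(d_+)G_+\,ds,\tag{3}$$
where, with $n_m=|m+\alpha|$,
$$G_-=\frac1\pi\sum_me^{im\theta}(\cos\nu_ms-\cos n_ms),\qquad G_+=-\frac1\pi\sum_me^{im\theta}\sin(\pi\nu_m)e^{-\nu_ms}.$$
This holds first for $f(E)=e^{-tE}$, and then for our $f$ by Fourier inversion of $e^Ef(E)$. Finite speed of propagation for the Klein–Gordon equation on the circle shows that $G_-=0$ for $s<|\theta|$. Thus only distances $d_\pm\ge|x-y|$ occur in (3).

**Step 2: the functions $G_\pm$.** Call a series $\sum e^{im\theta}g_m(s)$ on a bounded interval *tame* if:

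* each $g_m$ has supremum and total variation $O(1)$;
* the tail over $|m|>k$ is $O(k^{-1/2})$ in $L^1(ds)$, uniformly in $\theta$.

We have $\nu_m-n_m=O(\langle m\rangle^{-1})$ and
$$\cos\nu_ms-\cos n_ms=-(\nu_m-n_m)s\sin n_ms+O(\langle m\rangle^{-2}).$$
The left side has bounded derivative in $s$. By Bessel's inequality, $G_-$ is tame on $(0,\pi)$.

For $s\ge1$ we have $|G_+|+|\partial_sG_+|\lesssim e^{-2\nu s}$. For $0<s<1$ and $m\ne0$,
$$\sin(\pi\nu_m)e^{-\nu_ms}=\big[(-1)^m\operatorname{sgn}(m)\sin\pi\alpha+O(s+|m|^{-1})\big]e^{-|m|s}.$$
The error is $O(m^{-2})$ in $L^1(0,1)$. Summing the main terms, we find that $G_+-G_0$ is tame on $(0,1)$, where
$$G_0=\frac{i\sin\pi\alpha}\pi\,\frac{\sin\theta}{\cosh s+\cos\theta},\qquad\int_0^\infty|G_0|\,ds\le1.$$
Hence $G_\pm$ are bounded in $L^1(ds)$, and
$$|f(H)(x,y)|\lesssim\sup_{d\ge|x-y|}|K_f(d)|.\tag{4}$$

**Step 3: proof of (a).** By (4), $|\zeta(H)(x,y)|\lesssim\langle x-y\rangle^{-2k}$. The Bessel expansion of the kernel and the bound $|J_\lambda(t)|\le\min(1,(t/2)^\lambda/\Gamma(\lambda+1))$ give $|\zeta(H)(x,y)|\lesssim r^{2\nu}$ for $r\le1$. Take the geometric mean.

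**Step 4: proof of (b).** We may assume that $|t|$ is large. For $f(E)=e^{-itE}\zeta(E)$, the explicit free propagator gives, uniformly in $d$,
$$K_f(d)=(4\pi it)^{-1}e^{id^2/4t}\zeta(d^2/4t^2)+O(t^{-2}).$$
The error contributes $O(t^{-2})$ to (3), so we keep only the main term. It is supported in $c_1|t|\le d\le|t|/c_1$ for some $c_1\in(0,1)$. Take $c_0=c_1/10$. If $|x-y|>|t|/c_0$, nothing remains. If $|x-y|<c_0|t|$, the first term of (3) vanishes, and there are two cases.

Suppose $rr'\le|t|^{3/2}$. Then $(r+r')^2\le2c_0^2t^2$, so the $G_-$ term vanishes. The $G_+$ term is supported where $e^s\gtrsim|t|^{1/2}$, so it is $O(|t|^{-1-\nu})$.

Suppose $rr'>|t|^{3/2}$, and put $z=rr'/(2|t|)\gtrsim|t|^{1/2}$. By van der Corput's lemma, the integrals of $e^{\pm iz\cos s}$ over subintervals of $(0,\pi)$, and of $e^{\pm iz\cosh s}$ over any interval, are $O(z^{-1/2})$. The amplitudes $\zeta(d_\pm^2/4t^2)$ have bounded variation because $d_\pm$ are monotone. So a tame series contributes
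$$O\big(|t|^{-1}(kz^{-1/2}+k^{-1/2})\big)=O(|t|^{-1}z^{-1/6})\qquad\text{for }k\sim z^{1/3}.$$
The part of $G_+$ with $s\ge1$ has bounded variation and contributes $O(|t|^{-1}z^{-1/2})$. The same holds for $G_0$ on $(0,1)$ if $|\theta|\le\pi/2$. If $|\theta|>\pi/2$, then $r^2+r'^2\le|x-y|^2$, so $d_+<c_1|t|$ on $(0,1)$ and $G_0$ contributes nothing. ∎

### 2.3. Frequency projections

Fix a smooth nonincreasing $\chi$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$P_{\le N}=\chi(\sqrt H/N),\qquad P_{>N}=1-P_{\le N},\qquad P_N=P_{\le N}-P_{\le N/2}.$$
Write $u_{\le N}=P_{\le N}u$, and similarly $u_{>N}$ and $u_N$. Frequency sums are over $2^{\mathbb Z}$.

Let $\varphi=c\langle x\rangle^{-10}$ have integral one, and let $\varphi_N=N^2\varphi(N\cdot)$. Then $\varphi*\varphi\lesssim\varphi$, and Lemma 2(a) gives $|P_{\le N}f|\lesssim\varphi_N*|f|$. For $g\ge0$,
$$(\varphi*g)(y)\lesssim\langle x-y\rangle^{10}(\varphi*g)(x).\tag{5}$$
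In particular, $\varphi*g$ is comparable to a constant on each unit square.

Put $\rho=\min(1,r)$. If $f=P_{\le2}f$, Lemma 2(a) gives $|H^kf|\lesssim_k\rho^\nu\varphi*|f|$ for all $k\ge0$. Interior elliptic estimates on $B(x,\rho(x)/2)$ then give
$$|\nabla^jf|\lesssim\rho^{\nu-j}\,\varphi*|f|,\qquad j=0,1,2.\tag{6}$$

## 3. Fast and distant wave packets

With $U=W^*u$, equation (1) becomes
$$(i\partial_t+\Delta)U=\mathcal N(U):=W^*F(WU).\tag{7}$$
By Lemma 1, $\|U\|_4\sim\|u\|_4$ and
$$\|\mathcal N(U)-\mathcal N(V)\|_{4/3}\lesssim(\|U\|_4+\|V\|_4)^2\|U-V\|_4.$$
Also $\operatorname{Im}\langle\mathcal N(U),U\rangle=0$. The standard local theory (see [16]) uses only these facts and Strichartz estimates. It gives the following.

* There is a unique maximal solution with given data at a finite time, or with a given asymptotic state at $\pm\infty$. Mass is conserved.
* Small data give global solutions with $\|U\|_4\lesssim\|U(0)\|_2$.
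* A finite $L^4$ norm in one time direction implies global existence and scattering in that direction.
* *Stability.* Suppose $\|\tilde U\|_4\le C_0$ on an interval, and $\epsilon=\|\tilde U(t_0)-U_0\|_2+\|(i\partial_t+\Delta)\tilde U-\mathcal N(\tilde U)\|_{4/3}$ is small in terms of $C_0$. Then the solution with $U(t_0)=U_0$ exists on that interval, and $\|U-\tilde U\|_{L^\infty L^2\cap L^4}\lesssim_{C_0}\epsilon$.

Consider the Galilean maps
$$g_n(s)f(x)=e^{i\xi_n\cdot x-is|\xi_n|^2}f(x-x_n-2s\xi_n).$$
Call $(x_n,\xi_n)$ *escaping* if either $|\xi_n|\to\infty$, or $\xi_n=0$ and $|x_n|\to\infty$.

**Lemma 3.** *Let $(x_n,\xi_n)$ be escaping. Along a subsequence, there are $s_*\in[-\infty,\infty]$, unitary operators $S_\pm$ and unimodular scalars $c_n(s)$ such that, for almost every $s$ with $\pm(s-s_*)>0$,*
$$W_n(s):=c_n(s)g_n(s)^{-1}Wg_n(s)\longrightarrow W_\infty(s):=e^{is\Delta}S_\pm e^{-is\Delta}.$$
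*The operators and their adjoints converge strongly on every $L^p$, $1<p<\infty$, and are uniformly bounded there.*

*Proof.* Put $R_n=|x_n|+|\xi_n|$, $\ell_n=x_n\wedge\xi_n$ and $d_n(s)=(x_n+2s\xi_n)\cdot\xi_n$. Pass to a subsequence along which $(x_n,\xi_n)/R_n\to(y,\eta)\ne0$ and $\ell_n/R_n\to\ell\in[-\infty,\infty]$. On Schwartz functions,
$$A_n:=\frac{g_n^{-1}Ag_n-\ell_n}{R_n}\to A_\infty(s):=(y+2s\eta)\wedge\mathbf p+x\wedge\eta,$$
$$D_n:=\frac{g_n^{-1}Dg_n-d_n}{R_n}\to D_\infty(s):=(y+2s\eta)\cdot\mathbf p+x\cdot\eta.$$
Schwartz space is a core for both limits, so the unitary groups converge strongly. Hence $f(A_n,D_n)\to f(A_\infty,D_\infty)$ strongly for bounded continuous $f$.

The operator $A_\infty$ is a nonzero real linear form in $(x,\mathbf p)$, so it has no eigenvalues. Inserting a continuous cutoff, we get $f_n(A_n,D_n)\to f(A_\infty,D_\infty)$ whenever the $f_n(X,Y)$ are uniformly bounded and, off one line $X=\text{const}$, converge locally uniformly to a continuous $f$.

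Apply this to $f_n=c_n\Omega(\ell_n+R_nX,d_n+R_nY)$, using (2). There are three cases.

1. If $\xi_n=0$, take $c_n=1$. The limit is the Fourier multiplier $S_\pm=\exp(-i\alpha\arctan\frac{y\cdot\mathbf p}{y\wedge\mathbf p})$.

2. If $|\xi_n|\to\infty$ and $|\ell|=\infty$, take $c_n=e^{i\alpha\arctan(d_n/\ell_n)}$. Since $|\nabla\arctan(\tau/m)|\le1/|m|$, the limit is the identity.

3. If $|\xi_n|\to\infty$ and $\ell$ is finite, take $c_n=1$. Let $s_*$ be a subsequential limit of the zero of $d_n(s)$. We have $\ell_n^2+d_n^2=|x_n+2s\xi_n|^2|\xi_n|^2$. So $d_n(s)/R_n\to\pm\infty$ when $\pm(s-s_*)>0$ and $y+2s\eta\ne0$. The limit is
$$\exp\big(\mp\tfrac{i\pi\alpha}2\operatorname{sgn}(\ell+A_\infty(s))\big).$$
It has the required form because $A_\infty(s)=e^{is\Delta}A_\infty(0)e^{-is\Delta}$.

The limits are unitary, so the adjoints also converge strongly on $L^2$. Lemma 1 gives uniform $L^p$ bounds. Interpolation and density give convergence on $L^p$. ∎

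**Proposition 4 (three-phase evolution).** *In this setting, let $\|f\|_2^2<\mathcal M_*$ and $s_0\in[-\infty,\infty]$. There are $V\in C_sL^2_x\cap L^4(\mathbb R\times\mathbb R^2)$ and $v\in L^4(\mathbb R\times\mathbb R^2)$ such that $e^{-is\Delta}V(s)\to f$ as $s\to s_0$, and $U_n=g_nV$ satisfies*
$$\|(i\partial_s+\Delta)U_n-\mathcal N(U_n)\|_{4/3}+\big\||WU_n|-|g_nv|\big\|_4\to0.$$
*For small $f$, $\|V\|_4+\|v\|_4\lesssim\|f\|_2$.*

*Proof.* Let $v$ solve the free cubic NLS on each side of $s_*$, and put $V=W_\infty^*v$. Choose the two pieces so that
$$e^{-is\Delta}V(s)=S_\pm^*e^{-is\Delta}v(s)$$
is continuous across $s_*$ and tends to $f$ at $s_0$. If $s_*$ is infinite there is only one piece. Each piece has mass $\|f\|_2^2$, so Theorem D gives its existence and finite $L^4$ norm.

Now $(i\partial_s+\Delta)V=W_\infty^*F(W_\infty V)$. Since $F$ commutes with $g_n$ and with unimodular scalars,
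$$(i\partial_s+\Delta)U_n-\mathcal N(U_n)=g_n\big[W_\infty^*F(W_\infty V)-W_n^*F(W_nV)\big],$$
and $|WU_n|=|g_nW_nV|$. Apply Lemma 3 and dominated convergence in $s$. ∎

In case 3 with $s_*$ finite, the packet hits the flux. At that instant $v$ is multiplied by $e^{\pm i\pi\alpha}$ on the two sides of a line. This jump plays the role of the vertex scattering matrix in [1].

For $\mu=-1$, the same proof applies on $[0,T]$ with $\xi_n=0$ and $v=e^{is}Q$. By stability, solutions of mass $\|Q\|_2^2$ can have arbitrarily large $L^4$ norm.

## 4. A minimal counterexample

Let $\mathcal M_c>0$ be the supremum of those $\mathcal M$ for which all solutions of mass at most $\mathcal M$ obey a uniform $L^4$ bound. We must show $\mathcal M_c\ge\mathcal M_*$. **Assume that $\mathcal M_c<\mathcal M_*$.**

We use the free profile decomposition [13, 16]. Every bounded sequence $f_n$ in $L^2(\mathbb R^2)$ has a subsequence for which
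$$e^{it\Delta}f_n=\sum_{j\le k}\mathcal T_n^j(e^{is\Delta}f^j)+e^{it\Delta}r_n^k.$$
Here $(\mathcal T_n^jV)(t,x)=\lambda_n^j[g_n^j(s)V(s)](\lambda_n^jx)$ with $s=(\lambda_n^j)^2t+s_n^j$, the $g_n^j$ are Galilean maps, and:

* $\|f_n\|_2^2-\sum_{j\le k}\|f^j\|_2^2-\|r_n^k\|_2^2\to0$ for each $k$;
* $\lim_k\limsup_n\|e^{it\Delta}r_n^k\|_4=0$;
* $\|(\mathcal T_n^iV)(\mathcal T_n^jV')\|_2\to0$ for $i\ne j$ and $V,V'\in L^4_{t,x}$.

We may assume $s_n^j\to s^j\in[-\infty,\infty]$. After absorbing convergent parameters into $f^j$, each $g_n^j$ is either the identity or escaping.

**Lemma 5.** *Suppose $\limsup\|f_n\|_2^2\le\mathcal M_c$, and the solutions of (7) with data $f_n$ have $L^4$ norms tending to infinity both forward and backward in time. Then a subsequence of $f_n$ converges in $L^2$ modulo dilations.*

*Proof.* Suppose first that no non-escaping profile has mass $\mathcal M_c$. For a non-escaping profile, let $V^j$ solve (7) with $e^{-is\Delta}V^j\to f^j$ at $s^j$, and put $v^j=WV^j$. This solution is global with finite $L^4$ norm, by the definition of $\mathcal M_c$. For an escaping profile, take $V^j,v^j$ from Proposition 4. Put
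$$\tilde U_n^k=\sum_{j\le k}\mathcal T_n^jV^j+e^{it\Delta}r_n^k.$$

Then $\tilde U_n^k(0)-f_n\to0$ in $L^2$. We have $|W\mathcal T_n^jV^j|=|\mathcal T_n^jv^j|+o(1)$ in $L^4$, so products of two different functions $W\mathcal T_n^jV^j$ tend to zero in $L^2$. Consequently
$$\limsup_n\Big\|W\sum_{j\le k}\mathcal T_n^jV^j\Big\|_4^4\le\sum_j\|v^j\|_4^4<\infty,$$
where finiteness follows from mass decoupling and the small-data bounds. The same decoupling, Proposition 4 and the smallness of the remainder give
$$\lim_k\limsup_n\|(i\partial_t+\Delta)\tilde U_n^k-\mathcal N(\tilde U_n^k)\|_{4/3}=0.$$
Stability now bounds the $L^4$ norms of the solutions with data $f_n$, a contradiction.

So one non-escaping profile has mass $\mathcal M_c$. It is then the only profile, and the remainder tends to zero in $L^2$. If its time parameter tended to $\pm\infty$, then $\|e^{it\Delta}f_n\|_{L^4(\pm t\ge0)}\to0$, and stability would again give a contradiction. Hence the time parameter converges, which proves the lemma. ∎

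**Proposition 6.** *There are a solution $u$ of (1) with mass $\mathcal M_c$, consecutive intervals $I_k=[t_k,t_{k+1}]$ for $k\ge0$, and dyadic numbers $N_k\le1$, such that*
$$\|u\|_{L^4(I_k\times\mathbb R^2)}=1,\qquad|I_k|\sim N_k^{-2},\qquad N_{k+1}\sim N_k.$$
*There is also a bounded nonincreasing function $\varepsilon(R)$, tending to $0$ as $R\to\infty$, such that for all $k$ and all $R>0$,*
$$\|u_{>RN_k}(t_k)\|_2+\|u_{>RN_k}\|_{L^4(I_k\times\mathbb R^2)}+\|u\|_{L^4(I_k\times\{r>R/N_k\})}\le\varepsilon(R).\tag{8}$$

*Proof.* Let $\mathcal K$ be the set of data of mass $\mathcal M_c$ whose solutions of (1) have infinite $L^4$ norm in both time directions. Take solutions with mass at most $\mathcal M_c+1/n$ and norms tending to infinity, and place the time origin so that the norms diverge on both sides. Lemma 5 and stability show that $\mathcal K$ is nonempty. They also show that it is compact modulo dilations.

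For $f\ne0$, define $N(f)$ by $\langle e^{-H/N(f)^2}f,f\rangle=\frac12\|f\|_2^2$. This is continuous in $f$ and scales like a frequency. So $\mathcal K_1=\{f\in\mathcal K:N(f)=1\}$ is compact.

For $f\in\mathcal K$, define $t_k$, $k\in\mathbb Z$, by $t_0=0$ and $\|u\|_{L^4([t_k,t_{k+1}]\times\mathbb R^2)}=1$. Put $N_k=N(u(t_k))$. By stability, $t_k$, $N_k$ and $1_{[0,t_1]}u\in L^4$ depend continuously on $f$. Each $u(t_k)$ is a dilate of an element of $\mathcal K_1$. Compactness therefore gives all the assertions except that the $N_k$ are dyadic and at most $1$.

Choose $k_n\in[-n,n]$ maximizing $N_k$, and rescale $u(t_{k_n})$ into $\mathcal K_1$. If $k_n>0$, also apply the symmetry $u\mapsto\bar u(-t,x_1,-x_2)$. The resulting data satisfy $N_k\le1$ for $0\le k\le n$. A limit point in $\mathcal K_1$ satisfies this for all $k\ge0$. Finally, round each $N_k$ down to a dyadic number. ∎

## 5. Fast waves in slow tubes

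Fix $\Lambda\ge1$. For a $\Lambda$-Lipschitz curve $\gamma:\mathbb R\to\mathbb R^2$, let $1_\gamma$ be the indicator of $\{(t,x):|x-\gamma(t)|\le1\}$. Define
$$\|f\|_T=\sup_\gamma\|1_\gamma f\|_{L^2_{t,x}}.$$
Let $\mathcal Gf(t)=\int e^{-i(t-s)H}P_{>N}f(s)\,ds$, with the integral taken either over $s<t$ or over $s>t$.

**Lemma 7.** *If $N/\Lambda$ is sufficiently large, then*
$$\|e^{-itH}P_{>N}f\|_T\lesssim N^{-\kappa/2}\|f\|_2,\qquad\|\mathcal Gf\|_T\lesssim N^{-\kappa/2}\|f\|_{4/3},\qquad\|\mathcal G(1_\gamma f)\|_T\lesssim N^{-\kappa}\|f\|_2.$$

*Proof.* The second estimate follows from the first, the dual Strichartz estimate and the Christ–Kiselev lemma [2], since $4/3<2$. For the other two it suffices to treat one dyadic frequency $R>N$ and sum.

Rescale that frequency to $1$. The tubes now have radius $R$ and speed at most $\Lambda/R\ll1$. For $\zeta\in C_c^\infty(0,\infty)$, consider the operator-valued kernel
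$$k(t,s)=1_{B(\gamma_1(t),R)}\,e^{-i(t-s)H}\zeta(H)\,1_{B(\gamma_2(s),R)}.$$
We need the bound $O(R^{2-\kappa})$ on $L^2_{t,x}$ in two situations: for the full kernel when $\gamma_1=\gamma_2$, and for its restriction to $s<t$ in general. The restriction to $s>t$ follows by taking adjoints.

Always $\|k(t,s)\|\lesssim1$. Put $d(t)=|\gamma_1(t)-\gamma_2(t)|$. For $x,y$ in the two balls,
$$\big||x-y|-d(t)\big|\le2R+(\Lambda/R)|t-s|.$$
So, for a large constant $C$, Lemma 2(b) gives
$$\|k(t,s)\|\lesssim R^2|t-s|^{-1-\kappa}\quad\text{if }|t-s|\ge CR\text{ and }\frac{d(t)}{|t-s|}\notin\Big[\frac{c_0}2,\frac2{c_0}\Big].\tag{9}$$
If $\gamma_1=\gamma_2$, Schur's test gives the bound $R+R^{2-\kappa}\lesssim R^{2-\kappa}$. The first estimate follows by $TT^*$.

For two curves, decompose $\{s<t\}$ into dyadic Whitney squares $I\times I'$, with $|I|=|I'|\sim\operatorname{dist}(I,I')$. On each square the operator factors through $L^2_x$, so it has norm $O(R^{2-\kappa})$ by the one-curve estimate.

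Call a square exceptional if it contains a point with $t-s\ge CR$ and $d(t)/(t-s)\in[c_0/2,2/c_0]$. Since $d$ has small Lipschitz constant, $d\sim|I|$ throughout $I\cup I'$ for such a square. Each time therefore lies in the sides of only $O(1)$ exceptional squares. By Cauchy–Schwarz, the sum over exceptional squares has norm $O(R^{2-\kappa})$. Schur's test and (9) give the same bound for the sum of all other squares. ∎

## 6. An estimate independent of the length of the time interval

In this section $u$ is any solution of (1) on a compact interval $J$. Spacetime norms are taken over $J\times\mathbb R^2$. Constants depend on $u$ only through a bound for its mass, and do not depend on $J$.

A *weight* is a function $\omega=(\sigma*|u|^2)^{1/2}$, where $\sigma$ is a time-independent probability measure on $\mathbb R^2$. Define
$$\|f\|_B=\sup_\omega\|\omega f\|_2,\qquad\|f\|_{B'}=\inf_\omega\|f/\omega\|_2.$$
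Then $\iint|fg|\le\|f\|_{B'}\|g\|_B$ and $\|f\|_B\le\|u\|_4\|f\|_4$. The square $\|f\|_B^2$ is subadditive under partitions of $J$.

Both quantities are monotone in $|f|$, countably subadditive in $f$, and not increased by convolution with a probability measure. For $B'$ this follows from Cauchy–Schwarz. For a sum, take $\omega^2=\sum c_j\omega_j^2/\sum c_j$ with $c_j=\|f_j/\omega_j\|_2$. For a convolution, use $|\sigma'*f|^2\le(\sigma'*\omega^2)(\sigma'*|f/\omega|^2)$. In particular, the frequency projections are bounded for both.

Define the scale-invariant quantities
$$Z(N)=\|u_{>N}\|_B,\qquad Y(N)=\sum_{M\le N}(M/N)^{1+\nu}Z(M).$$
The function $|u|+\varphi_N*|u|$ is bounded by a constant times a weight. Hence
$$\|u_{>N}\|_4^2\lesssim Z(N).\tag{10}$$

**Lemma 8.** $\ \|P_{>N}F(u)\|_{B'}+\|P_{\le N}F(u)-F(u_{\le N})\|_{B'}\lesssim Y(N)$.

*Proof.* For a suitable weight, $|F(u)-F(u_{\le N})|\lesssim\omega^2|u_{>N}|$. So this difference is $O(Z(N))$ in $B'$, and it remains to bound $P_{>N}F(u_{\le N})$.

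Write $F(u_{\le N})=\sum_{M\le N}F_M$ with $F_M=F(u_{\le M})-F(u_{\le M/2})$. Since $\|u_M\|_B\le Z(M)+Z(M/2)$, it suffices to prove
$$\|P_LF_M\|_{B'}\lesssim(M/L)^{1+\nu}\|u_M\|_B\qquad(L\ge M).\tag{11}$$

Rescale to $M=1$. By (6) and the product rule,
$$|\nabla^jF_1|\lesssim\rho^{\nu-j}\Theta\quad(j\le2),\qquad\Theta=(\varphi*|u|)^2(\varphi*|u_1|).$$
Thus $|HF_1|\lesssim\rho^{\nu-2}\Theta$, where $H$ acts as a differential expression.

Write $P_L=L^{-2}\zeta(H/L^2)H$ and use Green's formula to move $H$ from the kernel onto $F_1$. By (6), the boundary terms on $r=\epsilon$ are $O(\epsilon^{2\nu})$ and vanish in the limit. Lemma 2(a) and (5) give
$$|P_LF_1|\lesssim L^{-2}(\varphi_L*\rho^{\nu-2})\,\Theta\lesssim L^{-2}(\rho+1/L)^{\nu-2}\,\Theta.$$
On each unit square, $L^{-2}(\rho+1/L)^{\nu-2}$ has $L^2$ norm $O(L^{-1-\nu})$, and $\Theta/(\varphi*|u|)$ is comparable to a constant. Therefore
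$$\|P_LF_1/(\varphi*|u|)\|_2\lesssim L^{-1-\nu}\|(\varphi*|u|)(\varphi*|u_1|)\|_2.$$
Since $\varphi*|u|$ is bounded by a weight, this is (11). ∎

The next lemma says that the low-frequency mass moves along slow curves.

**Lemma 9.** *If $\Lambda$ is large enough in terms of the mass, and $Y(1)\le1$, then $\|u_{\le1}f\|_2\lesssim\|f\|_T$ for every measurable $f$.*

*Proof.* We may assume that $f$ is bounded. Put $P=P_{\le1}$, $w=Pu$, $h=u-w$ and $g=\varphi*|f|^2$. Define
$$b_0(t,x)=\sup\Big\{\int_{\min J}^tg(s,\gamma(s))\,ds:\ \gamma(t)=x,\ |\gamma'|\le\Lambda\Big\}.$$
Since $\varphi\lesssim\varphi*1_{B(0,1)}$, we have $0\le b_0\le\beta:=C\|f\|_T^2$.

The function $g$ is bounded and Lipschitz in $x$, so $b_0$ is Lipschitz in $(t,x)$. Extending curves by line segments gives $\partial_tb_0+e\cdot\nabla b_0\ge g$ for every vector $e$ with $|e|\le\Lambda$. Thus $\partial_tb_0\ge g+\Lambda|\nabla b_0|$ almost everywhere.

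Put $b=\varphi*b_0$ and $\Xi=\varphi*|\nabla b_0|$. Then
$$0\le b\le\beta,\qquad|\nabla b|\le\Xi,\qquad\partial_tb\ge\varphi*g+\Lambda\Xi.\tag{12}$$
By (5), $|b(x)-b(y)|\lesssim\langle x-y\rangle^{11}\min(\Xi(x),\beta)$. Lemma 2(a) then gives, for $P'=P$ or $P'=P_{\le1/2}$ and any function $z$,
$$|[P',b]z|\lesssim\min(\Xi,\beta)\,\varphi*|z|.\tag{13}$$

From the equation,
$$\frac d{dt}\int b|w|^2=\int\partial_tb\,|w|^2+2\operatorname{Im}\langle Hw,bw\rangle+2\operatorname{Im}\langle F(u),P(bw)\rangle.\tag{14}$$
By (6), (5) and $\varphi*\Xi\lesssim\Xi$,
$$|\operatorname{Im}\langle Hw,bw\rangle|\lesssim\int\Xi|w|\Big(|\nabla w|+\frac{|w|}r\Big)\lesssim\int\Xi\rho^{2\nu-1}(\varphi*|w|)^2\lesssim\int\Xi(\varphi*|w|)^2\lesssim\int\Xi|w|^2.$$

For the last term of (14), put $h'=(1-P^2)u=(1+P)h$. Then $P_{\le1/2}h'=0$. Since $\operatorname{Im}\langle F(u),bu\rangle=0$,
$$\operatorname{Im}\langle F(u),P(bw)\rangle=\operatorname{Im}\big\langle F(u),[P,b]w-[P_{\le1/2},b]h'\big\rangle-\operatorname{Im}\langle P_{>1/2}F(u),bh'\rangle.$$
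By Lemma 8, the time integral of the second term is $O(\beta Y(1)Z(1))=O(\beta)$. Both $|w|$ and $\varphi*|u|$ are bounded in terms of the mass. So (13) and (10) bound the time integral of the first term by a constant times
$$\iint(|w|^3+|h|^3)\min(\Xi,\beta)\,\varphi*|u|\lesssim\iint\Xi|w|^2+\beta\|h\|_4^2Z(1)\lesssim\iint\Xi|w|^2+\beta.$$

Integrating (14) and using (12), we obtain
$$\iint(\varphi*g)|w|^2+\Lambda\iint\Xi|w|^2\le C\beta+C\iint\Xi|w|^2.$$
All terms are finite, and $C$ does not depend on $\Lambda$. Take $\Lambda\ge C$. Finally, $w=P_{\le2}w$ implies $|w|^2\lesssim\varphi*\varphi*|w|^2$. Hence $\iint|wf|^2\lesssim\iint(\varphi*g)|w|^2\lesssim\beta$. ∎

**Proposition 10.** *For every $\eta>0$ there is $\delta>0$, depending only on $\eta$, $\alpha$, $a$ and the mass bound, such that $Y(N)\le\delta$ implies*
$$Z(N)+\sup_{t\in J}\|u_{>N}(t)\|_2\le2\inf_{t\in J}\|u_{>N}(t)\|_2+\eta Y(N).$$

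*Proof.* Fix $\Lambda$ as in Lemma 9. By scaling, we may take $N$ to be a large dyadic number of our choice, depending on $\eta$. Put $\epsilon=N^{-\kappa/2}$ and $\delta=N^{-1-\nu}\epsilon^2$. Then $Y(1)\le\epsilon^2$, and (10) gives $\|u_{>1}\|_4\lesssim\epsilon$.

Any weight satisfies $\omega\le\omega_1+\omega_2$, where $\omega_1^2=\sigma*|u_{\le1}|^2$ and $\omega_2^2=\sigma*|u_{>1}|^2$. By Lemma 9 and the translation invariance of $\|\cdot\|_T$,
$$\|\omega_1f\|_2\lesssim\|f\|_T,\qquad\|\omega_2\|_4\lesssim\epsilon.$$
We claim that, for any two weights $\omega$ and $\omega'$,
$$\|\omega e^{-itH}P_{>N/2}f\|_2\lesssim\epsilon\|f\|_2,\qquad\|\omega\,\mathcal G(\omega'f)\|_2\lesssim\epsilon^2\|f\|_2.\tag{15}$$
The first bound follows from Lemma 7 and Strichartz. For the second, there are four pieces.

* $\omega_2\mathcal G\omega_2'$ is bounded by Hölder and Strichartz.
* $\omega_1\mathcal G\omega_2'$ is bounded by the second estimate of Lemma 7.
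* $\omega_2\mathcal G\omega_1'$ is the adjoint of a piece of that type.
* For $\omega_1\mathcal G\omega_1'$, Lemma 7 gives $\|\omega_1\mathcal G1_\gamma\|_{2\to2}\lesssim\epsilon^2$ for every $\gamma$. By duality, $\|\mathcal G^*(\omega_1f)\|_T\lesssim\epsilon^2\|f\|_2$. Hence $\|\omega_1'\mathcal G^*\omega_1\|_{2\to2}\lesssim\epsilon^2$.

Now apply Duhamel's formula to $u_{>N}$, starting from any $t_0\in J$. We have $P_{>N}=P_{>N}P_{>N/2}$, and $\|P_{>N/2}F(u)\|_{B'}\lesssim Y(N)$ by Lemma 8. From (15) and the dual of its first bound,
$$Z(N)\lesssim\epsilon\|u_{>N}(t_0)\|_2+\epsilon^2Y(N),\qquad\|u_{>N}(t)\|_2\le\|u_{>N}(t_0)\|_2+C\epsilon Y(N).$$
The proposition follows for $N$ large. ∎

## 7. Exclusion of the minimal counterexample

Let $u$ be the solution of Proposition 6. Constants may now depend on $u$. A *block* $J$ is a finite union of consecutive intervals $I_k$. Put
$$K(J)=\sum_{I_k\subset J}N_k^{3/2},$$
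and write $Z(N,J)$ and $Y(N,J)$ to show the interval.

**Proposition 11.** *There is a function $\varepsilon_1(\lambda)$, tending to $0$ as $\lambda\to\infty$, with the following property. If $\lambda$ is large, $J$ is a block and $L\ge\lambda K(J)^{2/3}$ is dyadic, then*
$$Z(M,J)\lesssim\varepsilon_1(\lambda)(L/M)^{3/4}\quad(M\le L),\qquad Y(L,J)\lesssim\varepsilon_1(\lambda).$$

*Proof.* Put $\varepsilon_1(\lambda)=\sup_{R\le\lambda}(R/\lambda)^{3/4}\varepsilon(R)$, which tends to zero. Fix $n$, and consider only blocks inside $I_0\cup\dots\cup I_n$. Let
$$z(\lambda)=\sup\{Z(L,J):L\ge\lambda K(J)^{2/3}\}.$$
There are finitely many such blocks, so $z(\lambda)\to0$ as $\lambda\to\infty$.

Let $L\ge\lambda K(J)^{2/3}$ and $M\le L$. Put $\tau=(M/\lambda)^{3/2}$, so that $K(J)/\tau\le(L/M)^{3/2}$. Remove from $J$ the intervals with $N_k^{3/2}>\tau$. On each of them, (8) gives
$$Z(M,I_k)^2\le\varepsilon(M/N_k)^2\le\varepsilon_1(\lambda)^2N_k^{3/2}/\tau.$$
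The rest of $J$ splits greedily into $O((L/M)^{3/2})$ blocks with $K\le\tau$. On each of these, $Z(M,\cdot)\le z(\lambda)$. Summing squares,
$$Z(M,J)\lesssim(L/M)^{3/4}(z(\lambda)+\varepsilon_1(\lambda)).\tag{16}$$
Hence, for a constant $C_1\ge1$ independent of $n$,
$$Y(L,J)\le C_1(z(\lambda)+\varepsilon_1(\lambda)),\qquad z(\lambda/2)\le C_1(z(\lambda)+\varepsilon_1(\lambda)).\tag{17}$$

Let $\delta$ correspond to $\eta=1/(2C_1)$ in Proposition 10. Since $L\ge\lambda N_k$ for $I_k\subset J$, (8) gives $\inf_J\|u_{>L}\|_2\le\varepsilon_1(\lambda)$. So if $C_1(z(\lambda)+\varepsilon_1(\lambda))\le\delta$, then $z\le2\varepsilon_1+\frac12(z+\varepsilon_1)$. That is,
$$z(\lambda)\le5\varepsilon_1(\lambda).\tag{18}$$
In particular, (18) holds for all sufficiently large $\lambda$, with a threshold that may depend on $n$.

Choose $\lambda_0$, independent of $n$, so that $C_1(6C_1+1)\varepsilon_1\le\delta$ on $[\lambda_0,\infty)$. Suppose $\lambda\ge\lambda_0$ and (18) holds at $2\lambda$. Then (17) gives $z(\lambda)\le6C_1\varepsilon_1(2\lambda)$, so $C_1(z(\lambda)+\varepsilon_1(\lambda))\le\delta$ and (18) holds at $\lambda$. By downward induction, (18) holds for all $\lambda\ge\lambda_0$ and all $n$. Insert it in (16) and (17). ∎

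As in [4, 5], there are now two cases.

### Case 1: $\sum_kN_k^{3/2}<\infty$

Here $N_k\to0$. Let $Z(N)$ and $Y(N)$ denote the increasing limits of these quantities over the blocks $I_0\cup\dots\cup I_n$. By Proposition 11 they are finite, and $Y(N)\to0$ as $N\to\infty$.

By (8), $\|u_{>N}(t_k)\|_2\to0$ as $k\to\infty$, for each $N$. So, for any $\eta>0$ and all large $N$, Proposition 10 gives
$$Z(N)+\sup_{t\ge t_0}\|u_{>N}(t)\|_2\le\eta Y(N).$$
Since $Y(N)=Z(N)+2^{-1-\nu}Y(N/2)$, a small $\eta$ gives $Y(N)\le2^{-1-\nu/2}Y(N/2)$ for large $N$. Therefore
$$\sup_{t\ge t_0}\|u_{>N}(t)\|_2\lesssim N^{-1-\nu/2}\qquad(N\ge1).\tag{19}$$

It follows that $u$ and $w=u_{\le N}$ are uniformly bounded in $L^\infty_x$ and in the form domain, and that $w\to u$ in both as $N\to\infty$. For the energy $E(f)=\frac12q(f)+\frac\mu4\|f\|_4^4$ we have
$$\frac d{dt}E(w)=\operatorname{Im}\big\langle Hw+P_{\le N}F(u),\,F(w)-P_{\le N}F(u)\big\rangle.$$
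The second entry is bounded in the form domain and tends to zero in $L^2$. So it tends to zero weakly in the form domain, and the right side tends to zero boundedly. Thus $E(u)$ is conserved.

By (19) and dominated convergence, $q(u(t_k))\sim\sum_NN^2\|u_N(t_k)\|_2^2\to0$. Hence $E(u)=0$. But
$$E(u)\ge\tfrac12(1-\mathcal M_c/\mathcal M_*)\,q(u(t_0))>0,$$
a contradiction.

### Case 2: $\sum_kN_k^{3/2}=\infty$

We use a virial estimate at a slowly varying scale. The idea of smoothing the scale is Dodson's [5].

**The scale.** Fix an integer $\ell\ge1$. Let $\tilde N_k$ be the maximum of $\min_{j\in S}N_j$ over all sets $S$ of $\ell$ consecutive nonnegative integers containing $k$. Then
$$C^{-\ell}N_k\le\tilde N_k\le N_k,\qquad\tilde N_{k\pm1}\ge\min(\tilde N_k,N_{k\pm1}).$$
If $\tilde N_k\ne\tilde N_{k+1}$, the smaller of the two must therefore equal the corresponding $N_j$. In that case
$$\tilde N_k\sim\tilde N_{k+1}\sim N_k,\tag{20}$$
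with constants independent of $\ell$.

Each superlevel set of $\tilde N$ is a union of runs of at least $\ell$ consecutive integers. Counting their endpoints and integrating over the level gives
$$\sum_{k<n}|\tilde N_{k+1}-\tilde N_k|\le2+\frac2\ell\sum_{k<n}\tilde N_k.\tag{21}$$

For $R\ge1$, let $\lambda(t)$ be linear on each $I_k$, with $\lambda(t_k)=\tilde N_k/R$. Then $\lambda\sim\tilde N_k/R$ on $I_k$. From $|I_k|\sim N_k^{-2}$ and (20),
$$\int_{I_k}\lambda^3\,dt\lesssim\frac{\tilde N_k}{R^3},\qquad\int_{I_k}\frac{\lambda'^2}{\lambda^3}\,dt\lesssim R\,|\tilde N_{k+1}-\tilde N_k|,\tag{22}$$
with constants independent of $R$ and $\ell$.

**The virial identity.** Let $J=I_0\cup\dots\cup I_{n-1}$ and $K=K(J)$, so $K\to\infty$ with $n$. Choose a dyadic $L\sim K^{2/3}$ to which Proposition 11 applies. Then $w=u_{\le L}$ solves
$$i\partial_tw=Hw+F(w)+e,\qquad\|e\|_{B'}\lesssim Y(L,J)\lesssim1,$$
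by Lemma 8. Define
$$\chi_\lambda=\chi(\lambda r),\qquad\psi=\int_0^{\lambda r}\chi(s)^2\,ds,\qquad\mathfrak d=\psi_r+\psi/r,\qquad X=\psi\partial_r+\mathfrak d/2.$$
These satisfy
$$0\le\psi\le2,\qquad\lambda\chi_\lambda^2=\psi_r\le\psi/r\le\lambda,\qquad|\psi_t|\le2|\lambda'/\lambda|\chi_\lambda^2,\qquad|\Delta\mathfrak d|\lesssim\lambda^3,$$
and $\mathfrak d=2\lambda$ where $\lambda r\le1$.

The quantity $\mathcal V=\int\psi\operatorname{Im}(\bar ww_r)\,dx$ satisfies $|\mathcal V|\lesssim L$ and
$$\mathcal V'=\int\Big[\psi_t\operatorname{Im}(\bar ww_r)+2\psi_r|w_r|^2+\frac{2\psi}r\mathcal A-\frac12(\Delta\mathfrak d)|w|^2+\frac\mu2\mathfrak d|w|^4\Big]dx+2\operatorname{Re}\langle Xw,e\rangle.$$
Here $\mathcal A=r^{-2}(|(-i\partial_\theta+\alpha)w|^2+a|w|^2)$, which has nonnegative integral over each circle centred at the origin. This is the usual virial computation. The boundary terms at the origin vanish by (6).

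Put $\vartheta=\frac12(1+\mathcal M_c/\mathcal M_*)<1$. Use Cauchy–Schwarz on the $\psi_t$ term, together with
$$q(\chi_\lambda w)=\int\chi_\lambda^2(|w_r|^2+\mathcal A)\,dx+O(\lambda^2).$$
The first four terms of $\mathcal V'$ then sum to at least $2\vartheta\lambda q(\chi_\lambda w)-C\lambda^3-C\lambda'^2/\lambda^3$. If $\mu=-1$, then
$$2\vartheta q(\chi_\lambda w)\ge\vartheta\frac{\mathcal M_*}{\mathcal M_c}\int|\chi_\lambda w|^4dx,\qquad\vartheta\frac{\mathcal M_*}{\mathcal M_c}>1.$$
So for either sign of $\mu$,
$$\mathcal V'\ge c\lambda\int_{\lambda r\le1}|w|^4-\lambda\int_{\lambda r>1}|w|^4-C\lambda^3-C\frac{\lambda'^2}{\lambda^3}-2|\langle Xw,e\rangle|.\tag{23}$$

**The truncation error.** On $I_k$ we have $\psi\lesssim\min(1,N_kr)$ and $\mathfrak d\lesssim N_k$. Write $w=u_{\le N_k}+\sum_{N_k<M\le L}u_M$ and apply (6) at each scale. The factor $\psi$ cancels the singularity of the gradient, so on $I_k$,
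$$|Xw|\lesssim N_k\,\varphi_{N_k}*|u|+\sum_{M\le L}M\,\varphi_M*|u_M|.$$
By Proposition 11 and $N_k\le1$,
$$\|Xw\|_B\lesssim\Big(\sum_{k<n}N_k^2\Big)^{1/2}+\sum_{M\le L}M(L/M)^{3/4}\lesssim K^{1/2}+L\lesssim L.$$
Hence $\int_J|\langle Xw,e\rangle|\,dt\lesssim L$.

**Conclusion.** By (8), $\|w-u\|_{L^4(I_k\times\mathbb R^2)}\le\varepsilon(L)$. Also $\lambda r>1$ implies $r\gtrsim R/N_k$ on $I_k$. So for $R$ and $n$ large, the first two terms of (23) have integral at least $c'\tilde N_k/R$ over each $I_k$. Integrating (23) over $J$ and using (21) and (22),
$$\Big(\frac{c'}R-\frac C{R^3}-\frac{CR}\ell\Big)\sum_{k<n}\tilde N_k\le C(L+R),$$
with $c'$ and $C$ independent of $R$, $\ell$ and $n$.

Fix $R$ large, and then $\ell\gg R^2$, so that the bracket is positive. Since $N_k\le1$, we obtain
$$K\le\sum_{k<n}N_k\lesssim\sum_{k<n}\tilde N_k\lesssim K^{2/3}+1.$$
This is impossible as $K\to\infty$.

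Both cases are excluded, so $\mathcal M_c\ge\mathcal M_*$. This is the uniform $L^4$ bound. Global existence and scattering for (7) follow from the local theory, and applying $W$ gives them for (1). The Theorem is proved. ∎
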